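\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\K}{{\bf k}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\li}{\mathcal{L}_\infty}
\newcommand{\dgart}{{\texttt{dgart}}}
\newcommand{\DEF}{{\underline{\texttt{Def}}}}
\newcommand{\DEL}{{\underline{\texttt{Del}}}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\hM}{{\widehat M}}
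\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\usepackage{hyperref}

\begin{document}
\title[Deformations of morphisms of unbounded algebras]{Solvability of the deformation problem for morphisms of unbounded dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient cohomological condition is given for the deformations of a morphism of $\mathbb Z$-graded dg associative algebras
with finitely generated cohomology algebras to be controlled by an $\li$-algebra. The criterion is shown to fail without a finiteness
assumption. For non-positively graded algebras the Deligne groupoid built on the Hochschild cochains of the morphism is shown to be the correct
one exactly when the morphism is injective or surjective.
\end{abstract}

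\maketitle

\tableofcontents

Let $\gamma:A\to B$ be a morphism of dg associative algebras over a field $\K$ of characteristic 0. Its homotopical deformations, in which $A$
and $B$ vary as well, form a functor $\DEF^\gamma$ on dg Artin algebras. D.~Borisov (\cite{Bor}, Problem 1) asked for a pair of $\li$-algebras
whose simplicial Deligne groupoid is weakly equivalent to $\DEF^\gamma$. He constructed a pair $(\h,\g)$, where $\g$ is the Gerstenhaber--Schack
complex of $\gamma$ (\cite{GS}). His main theorem states that its Deligne groupoid $\DEL^\gamma$ is weakly equivalent to $\DEF^\gamma$ when $A$
and $B$ are non-positively graded.

Here the assumption on the grading is replaced by a necessary and sufficient condition. Classes in $H^n(\g)$ act on $H(A)$ and $H(B)$ by
derivations of degree $n$, and the condition is the following.
\begin{itemize}
\item[(N)] \emph{For any finite set of homogeneous classes in $H^{>0}(\g)$, each element of $H(A)\oplus H(B)$ is annihilated by all
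sufficiently long compositions of these classes.}
\end{itemize}
Suppose that each of $H(A)$, $H(B)$ is finitely generated as an algebra or bounded above (definition \ref{Determined} gives a weaker
assumption). We prove that the problem has a solution if and only if (N) holds, and if and only if it has a solution over the Artin algebras
with square zero maximal ideal. If moreover $\gamma$ is injective or surjective, which can always be arranged by a quasi-isomorphism, then
$\DEL^\gamma$ is a solution.

The last restriction is needed even in the setting of \cite{Bor}: for non-positively graded algebras $\DEL^\gamma\simeq\DEF^\gamma$ holds
\emph{only} if $\gamma$ is injective or surjective. The argument in \cite{Bor} treats cofibrations, and the reduction to that case (Proposition 5
there) is not valid. We use the constructions of \cite{Bor}, but not the comparison theorem.

For a single non-positively graded algebra the comparison is due to V.~Hinich. He also showed that it fails for an unbounded complex, and
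suggested looking for another Lie algebra in the unbounded case (\cite{Hin1}(2.2, 4.3.1)). Later comparison theorems, for objects of linear
categories and for algebras, again assume boundedness (\cite{Lur}(5.2), \cite{BKP}). Without it the deformation functor is known to be a union of
components of a formal moduli problem (\cite{Lur}(5.1), \cite{GY}). The $\li$-algebras for diagrams of algebras were studied in \cite{FMY}. Our
criterion decides, from the cohomology of the given morphism alone, whether any component is missing.

In section \ref{Pairs} we reduce the problem to the question whether certain complexes of free modules over an Artin algebra $R$ have the correct
derived reduction. Apart from the treatment of pairs, this follows the method of \cite{Hin1}.

In section \ref{Complexes} we answer this question through the action of the homotopy Lie algebra of $R$. The difficulty is that this Lie algebra
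need not be finitely generated (\cite{Lem}, \cite{Roos}), whereas (N) concerns finite sets only. We show that the generators can be adjoined in
finitely many steps, in such a way that at each step almost all of the new ones annihilate any given cohomology class.

In section \ref{Solution} we prove the theorems and give unbounded examples satisfying (N). We then disprove the two natural strengthenings:
finite sets in (N) cannot be replaced by single classes, and the finiteness assumption on $H(A)$, $H(B)$ cannot be omitted.

\textbf{Notation}
The algebras to be deformed are non-unital and $\mathbb Z$-graded. Differentials raise degree, and $(sM)^n=M^{n+1}$. Elements and subspaces are
homogeneous, duals and $\Hom$ are graded, and $\pm$ is a sign depending only on degrees. We write $\B$ and $\Omega$ for the bar and cobar
constructions, $\Omega_n$ for the polynomial forms on the $n$-simplex, and MCE for the Maurer--Cartan equation.

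Objects of $\dgart$ are the finite dimensional, non-positively graded, commutative dg algebras $R=\K\oplus\m$, with $\m$ a nilpotent dg ideal. We
call $R$ square zero if $\m^2=0$. Refining the $\m$-adic filtration, we choose dg ideals
$$\m=J_1\supset J_2\supset\dots\supset J_\ell=0,\qquad\dim J_i/J_{i+1}=1,\qquad\m J_i+dJ_i\subset J_{i+1}.$$

\section{Deligne groupoids and admissible solutions}\label{Pairs}

We call a morphism of dg algebras an arrow. Fibrations and weak equivalences of arrows are the componentwise surjections and quasi-isomorphisms,
so the cofibrant arrows are the cofibrations between cofibrant algebras. Let $\underline W(R)$ be the simplicial category of cofibrant arrows
over $R$, whose $n$-morphisms from $C$ to $C'$ are the weak equivalences $C\to C'\otimes\Omega_n$. By definition $\DEF^\gamma(R)$ is the homotopy
fiber of $\underline W(R)\to\underline W(\K)$ at a cofibrant replacement of $\gamma$ (\cite{Bor}, Definition 3).

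\subsection{Deligne groupoid of a pair}

A \textbf{pair} consists of an $\li$-algebra $\g$ and a graded subspace $\h$, closed under the binary bracket, on which the higher brackets
vanish. It need not be closed under the differential. It is understood that gauge transformations define an action of the group
$\exp(\h\otimes\m\otimes\Omega_n)^0$ on the solutions of MCE in $\g\otimes\m\otimes\Omega_n$. This action satisfies
\begin{equation}\label{Gauge}
e^hx\equiv x-dh\pmod{J_{i+1}}\qquad\text{for }h\in(\h\otimes J_i\otimes\Omega_n)^0.
\end{equation}
The objects of $\DEL(\h,\g)(R)$ are the solutions of MCE in $\g\otimes\m$, and the $n$-morphisms from $x$ to $y$ are the elements of this group
carrying $x$ to $y$.

\begin{problem}(\cite{Bor})
\textbf{The deformation problem} of $\gamma$ asks for a pair whose Deligne groupoid is connected to $\DEF^\gamma$ by a chain of natural weak
equivalences.
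\end{problem}

For a dg Lie algebra $\fa$ put $\DEL(\fa):=\DEL(\fa,\fa)$. We will use the following facts.
\begin{itemize}
\item[(D1)] A quasi-isomorphism $\fa\to\fa'$ induces a weak equivalence $\DEL(\fa)\to\DEL(\fa')$ (\cite{Hin1}(3.3.2)).
\item[(D2)] The nerve of $\DEL(\fa)(R)$ is naturally weakly equivalent to the simplicial set of solutions of MCE in
$\fa\otimes\m\otimes\Omega_\bullet$ (\cite{Hin1}(3.2.1)). A surjection $R\to R'$ induces a Kan fibration of these simplicial sets, which is a
weak equivalence if the kernel is acyclic and annihilated by $\m$ (see \cite{Hin2}).
\end{itemize}

\begin{lemma}\label{Core}
Let $(\h,\g)$ be a pair, and let $\fk$ be the dg Lie algebra $\{h\in\h:dh\in\h\}$. For $n\geq0$ let $R_n$ be the square zero algebra whose
maximal ideal has a basis $a,da$, with $\deg(da)=-n$. Then
$$\pi_0\,\DEL(\h,\g)(R_n)\cong\g^{n+1}/(\h^{n+1}+d\h^n),$$
where $\pi_0$ is the set of isomorphism classes. If these quotients vanish for all $n\geq0$, then $\DEL(\fk)\to\DEL(\h,\g)$ is a weak
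equivalence.
\end{lemma}
\textbf{Proof:}
The map $x\mapsto d(x\otimes a)$ identifies $\g^{n+1}$ with the set of solutions over $R_n$. Gauge transformations are the translations by
$d(h\otimes a+h'\otimes da)=d((h\pm dh')\otimes a)$, where $h\in\h^{n+1}$ and $h'\in\h^n$. This gives the formula.

Assume that the quotients vanish, and let $x\in\h\otimes\m+\g\otimes J_i$ be a solution over some $R$. Only $\g^{\geq1}$ occurs in $x$, so
$x-dh\in\h\otimes\m$ for some $h\in(\h\otimes J_i)^0$. By (\ref{Gauge}) we have $e^hx\in\h\otimes\m+\g\otimes J_{i+1}$. Hence every solution is
isomorphic to one in $\h\otimes\m$, and MCE forces the latter to lie in $\fk\otimes\m$.

Let $x,y\in\fk\otimes\m$ be solutions. Suppose that an $n$-morphism from $x$ to $y$ is written as $e^hc$, with
$\log c\in\fk\otimes\m\otimes\Omega_n$ and $h\in\h\otimes J_i\otimes\Omega_n$. This is possible for $i=1$. By (\ref{Gauge}), $dh\equiv cx-y$ has
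coefficients in $\h$ modulo $J_{i+1}$. So $h$ is congruent modulo $J_{i+1}$ to some $h'\in\fk\otimes J_i\otimes\Omega_n$. Replacing $c$ by
$e^{h'}c$ we pass from $i$ to $i+1$. Thus the morphism belongs to $\DEL(\fk)(R)$.
$\blacksquare$

From now on $(\h,\g)$ is the pair attached to $\gamma$ in \cite{Bor}, with the operations twisted by $\gamma$, and $\DEL^\gamma=\DEL(\h,\g)$. Here
$$\h=\Hom(\B A,sA)\oplus\Hom(\B B,sB),\qquad\g=\h\oplus s^{-1}\Hom(\B A,sB).$$
The bracket on $\h$ is the commutator of coderivations. As a complex $\g$ is the homotopy fiber of the map of Hochschild complexes
$$\phi:\h\to\Hom(\B A,sB),\qquad\phi(\alpha,\beta)=\beta\circ\B\gamma-s\gamma\circ\alpha.$$
A class in $H(\g)$ acts on $H(A)$ and $H(B)$ through the linear components of $\alpha$ and $\beta$.

The image of $\phi$ is spanned by the maps vanishing on $\ker\B\gamma$ and the maps with values in $s\gamma(A)$. Therefore for this pair
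\begin{equation}\label{Cokernel}
\begin{gathered}
\fk=\ker\phi,\qquad\fq:=\coker\phi=\Hom(\ker\B\gamma,s\coker\gamma),\\
\g^{n+1}/(\h^{n+1}+d\h^n)=\fq^n.
\end{gathered}
\end{equation}

\subsection{Derivations of a cofibrant replacement}

The algebras $P=\Omega\B A$ and $P'=\Omega\B B$ are semi-free resolutions of $A$ and $B$, whatever the grading. Indeed, one adjoins the generators
in the order of their length in the bar construction, taking first the cycles of the internal differential. Factor $\Omega\B\gamma$ as
$P\subset Q\to P'$, with $Q$ semi-free over $P$ and $Q\to P'$ a surjective quasi-isomorphism. For injective $\gamma$ we take $Q=P'$. Then
$\Gamma=(P\subset Q)$ is a cofibrant replacement of $\gamma$.

Let $N=(N_1\to N_2)$ be a $P$-bilinear chain map from a dg $P$-bimodule to a dg $Q$-bimodule. The complex $\Der(\Gamma,N)$ of compatible pairs of
derivations is an extension of $\Der(P,N_1)$ by $\Der_P(Q,N_2)$. By semi-freeness it is an exact functor of $N$ and preserves
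quasi-isomorphisms. Let $\ft:=\Der(\Gamma,\Gamma)$ be the dg Lie algebra of derivations of $Q$ preserving $P$.

\begin{proposition}\label{Tangent}
There is an isomorphism $H(\g)\cong H(\ft)$ compatible with the actions on $H(A)$ and $H(B)$. If $\fq$ is acyclic, the dg Lie algebras $\fk$ and
$\ft$ are quasi-isomorphic.
\end{proposition}
\textbf{Proof:}
The cobar construction and the map $Q\to P'$ give a commutative diagram
$$\begin{array}{ccccc}
\Hom(\B A,sA)&\to&\Hom(\B A,sB)&\leftarrow&\Hom(\B B,sB)\\
\downarrow&&\downarrow&&\downarrow\\
\Der(P,P)&\to&\Der(P,P')&\leftarrow&\Der(Q,P')\\
\uparrow&&\uparrow&&\uparrow\\
\Der(P,P)&\to&\Der(P,Q)&\leftarrow&\Der(Q,Q).
\end{array}$$
The lower vertical maps are quasi-isomorphisms. So are the upper ones. Indeed, the maps from the first row to $\Der(P,P)$, $\Der(P,P')$,
$\Der(P',P')$ are sections of the quasi-isomorphisms induced by $P\to A$ and $P'\to B$. Also $\Der(P',P')\to\Der(Q,P')$ is a quasi-isomorphism,
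since $Q\to P'$ is a weak equivalence of cofibrant algebras (\cite{Hin3}).

The homotopy fiber product of the first row is $\g$. In the other two rows the right arrow is surjective, so their fiber products $\fu$ and $\ft$
are homotopy fiber products. Thus $\g\simeq\fu\simeq\ft$. The actions on cohomology are read off from the outer columns, so they agree.

The map $\ft\to\fu$ is surjective, as $Q$ is free over $P$. So the dg Lie subalgebra $\fk\times_\fu\ft$ of $\fk\times\ft$ projects
quasi-isomorphically to $\fk$. Its projection to $\ft$ is a quasi-isomorphism if and only if $\fk\to\g$ is, i.e.\ if and only if $\fq$ is acyclic.
$\blacksquare$

A solution $z$ of MCE in $\ft\otimes\m$ defines an arrow $\Gamma_z=(P_z\subset Q_z)$ over $R$, namely $\Gamma\otimes R$ with the differential
$d+z$.

\begin{definition}
A dg $R$-module $X$, free as a graded module, is \textbf{admissible} if $\K\otimes^{\mathbb L}_RX\to\K\otimes_RX$ is a quasi-isomorphism. A
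solution $z$ is admissible if $P_z$ and $Q_z$ are.
\end{definition}

\begin{proposition}\label{Components}
$\DEF^\gamma(R)$ is naturally weakly equivalent to the full simplicial subgroupoid of $\DEL(\ft)(R)$ formed by the admissible solutions.
\end{proposition}
\textbf{Proof:}
A cofibrant algebra is cofibrant as a module. Hence it is free as a graded module ($\m$ is nilpotent) and admissible. Put $I=J_i/J_{i+1}$.

1. \emph{If $z$ is admissible, $\Gamma_z$ is cofibrant.} Let $C\to\Gamma_z$ be an acyclic fibration with $C$ cofibrant. Its kernel $K$ is a
direct summand of $C$ as a graded module in each component, and $K/\m K$ is acyclic by admissibility. There is a section modulo $\m$, since
$\Gamma$ is cofibrant. By freeness a section modulo $J_i$ lifts to a section of graded arrows modulo $J_{i+1}$. Its commutator with the
differentials is a cocycle in the acyclic complex $\Der(\Gamma,K/\m K)\otimes I$, and subtracting a primitive we get a dg section. So $\Gamma_z$
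is a retract of $C$. Thus $z\mapsto\Gamma_z$ maps our subgroupoid to the fiber of $\underline W(R)$ over $\Gamma$, and hence to $\DEF^\gamma(R)$.

2. \emph{Every deformation is obtained.} Let $C$ be cofibrant and let $f:\Gamma\to C/\m C$ be a weak equivalence. We construct $z$ and a lifting
$\tilde f:\Gamma_z\to C$ of $f$. Given them modulo $J_i$, lift $z$ arbitrarily, and lift $\tilde f$ to a morphism of graded arrows modulo
$J_{i+1}$. The defects $(d+z)^2$ and $d_C\tilde f-\tilde f(d+z)$ form a cocycle in the cone of the quasi-isomorphism
$$f_*:\ft\otimes I\to\Der(\Gamma,C/\m C)\otimes I.$$
Changing the liftings changes this cocycle by an arbitrary coboundary, so we can make it zero. For any dg $R$-module $N$, the filtration by
$\m^jN$ shows that $N\otimes_R\tilde f$ is a quasi-isomorphism. Taking for $N$ a semi-free resolution of $\K$, and then $R$, we see that $z$ is
admissible and $\tilde f$ is a weak equivalence.

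3. \emph{Mapping spaces.} Let $z,z'$ be admissible. Reduction modulo $\m$ is a Kan fibration on the space of maps $\Gamma_z\to\Gamma_{z'}$, since
$\Gamma_z$ is cofibrant and $\Gamma_{z'}\to\Gamma$ is surjective. So the mapping space in $\DEF^\gamma(R)$ is equivalent to its fiber $Y'$ over
the identity. This fiber is defined like the mapping space $Y$ in $\DEL(\ft)(R)$, with $\Der(\Gamma,\Gamma\otimes\Omega_n)$ in place of
$\ft\otimes\Omega_n$. Let $Y_i\subset Y'_i$ be the corresponding spaces over $R/J_i$. They have the same vertices.

For a complex $V$ let $\Phi(V)$ be either $\ft\otimes V\otimes I$ or $\Der(\Gamma,\Gamma\otimes V)\otimes I$. Both functors are exact and preserve
quasi-isomorphisms. The obstruction to filling a horn for $Y_{i+1}\to Y_i$, or for $Y'_{i+1}\to Y'_i$, lies in $H^1\Phi(V)$, where $V$ is the
acyclic complex of forms vanishing on the horn. So both maps are Kan fibrations. Their fibers over a vertex are either both empty, or torsors over
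the two simplicial groups $Z^0\Phi(\Omega_\bullet)$. The $n$-th homotopy group of either group is $H^0\Phi(V)$, where now $V$ consists of the
forms on the $n$-simplex vanishing on the boundary. In both cases this is $H^{-n}(\ft\otimes I)$. By induction on $i$, the inclusion
$Y\subset Y'$ is a weak equivalence.
$\blacksquare$

For dg Lie algebras in place of pairs, the next statement is an instance of the principle in \cite{Lur}(5.1).

\begin{proposition}\label{Solvable}
The deformation problem of $\gamma$ has a solution if and only if all solutions of MCE in $\ft\otimes\m$ are admissible for all $R\in\dgart$. In
that case $\DEF^\gamma\simeq\DEL(\ft)$. The same holds with $\dgart$ replaced by its full subcategory of square zero algebras.
\end{proposition}
\textbf{Proof:}
By proposition \ref{Components} we may regard $\DEF^\gamma$ as a union of components of $\DEL(\ft)$, and the condition is sufficient. Conversely,
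suppose that $\DEF^\gamma$ is equivalent to the Deligne groupoid of some pair. By lemma \ref{Core}, $\DEL(\ft)(R_n)$ is connected, hence so is
$\DEF^\gamma(R_n)$. By the same lemma $\DEF^\gamma\simeq\DEL(\fa)$ for a dg Lie algebra $\fa$.

We prove $\DEF^\gamma(R)=\DEL(\ft)(R)$ by induction on $\dim R$, the case $R=\K$ being trivial. Put $J=J_{\ell-1}$ and $\tilde R=R\oplus sJ$, with
$d(sj)=j$ and $(\m\oplus sJ)\cdot sJ=0$. There are surjections $\tilde R\to R/J$ and $\tilde R\to\K\oplus sJ$, with kernels $J\oplus sJ$ and $\m$.
By (D2) both functors turn the first one into a weak equivalence, and turn
$$R\to\tilde R\to\K\oplus sJ$$
into a homotopy fiber sequence. The inclusion $\DEF^\gamma\subset\DEL(\ft)$ is a weak equivalence at $\tilde R$ by induction, and is an inclusion
of components at $\K\oplus sJ$. Hence it is a weak equivalence at $R$. If $R$ is square zero, so are all the algebras used.
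$\blacksquare$

\section{Admissibility of deformed complexes}\label{Complexes}

\subsection{The homotopy Lie algebra}

We recall the standard Koszul duality (\cite{Qui}, Appendix B; see also \cite{Lur}(2.4)). Fix $R\in\dgart$. Let $L$ be the free graded Lie algebra
on $s^{-1}\m^*$, with the differential for which the canonical element $\tau\in(L\otimes\m)^1$ solves MCE. Solutions of MCE in $\fa\otimes\m$ are
the same as morphisms of dg Lie algebras $L\to\fa$. The algebra $L$ is positively graded and finite dimensional in each degree. Put
$$U=U(L),\qquad\fp=H(L),\qquad E=H(U)=U(\fp)=\Ext_R(\K,\K).$$
In the cocommutative Hopf algebras $U$ and $E$ we write $u\mapsto\sum u'\otimes u''$ for the coproduct, $\epsilon$ for the counit and $S$ for the
antipode.

For a dg $L$-module $M$ and a finite dimensional dg $R$-module $N$, let $M\tw N$ be $M\otimes N$ with the differential $d+\tau$. This is an exact
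functor of $N$, and $M\tw\K=M$. For instance $P_z=P\tw R$, where $L$ acts on $P$ through $z$.

The commutative dg algebra $U^*$ carries two commuting actions of $L$ by derivations, dual to the left and to the right multiplication. We use the
former unless we speak of the \textbf{second action}. The commutative dg algebra $F=U^*\tw R$ is the bar resolution of $\K$, and is semi-free as
an $R$-module. The second action induces an action of $\fp$ on $H(U^*\tw N)$, compatible with the long exact sequences in $N$.

Fix a dg $L$-module $M$ and put $H=H(M)$. For a graded space $Y$, finite dimensional in each degree, put $Y\hot M=\Hom(Y^*,M)$. Elements of its
subspace $Y\otimes M$ will be called \textbf{finite}; they are the maps vanishing in almost all degrees. Consider
$$\tM=U^*\otimes M\ \subset\ \hM=U^*\hot M=\Hom(U,M)$$
with the diagonal action of $L$. Then $\tM\tw R=F\otimes_RM\tw R$. So $M\tw R$ is admissible if and only if the map $\tM\tw R\to M$, given by
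reduction modulo $\m$ and evaluation at $1\in U$, is a quasi-isomorphism.

The completed module can be untwisted. The mutually inverse maps
\begin{equation}\label{Theta}
(\theta f)(u)=\sum\pm u'f(u''),\qquad(\theta^{-1}f)(u)=\sum\pm S(u')f(u'')
\end{equation}
define an isomorphism $\theta$ from $U^*\hot M$, with $L$ acting on $U^*$ only, to $\hM$. Hence we have isomorphisms
\begin{equation}\label{Untwist}
\theta:H(U^*\tw N)\hot H\overset{\cong}{\longrightarrow}H(\hM\tw N),
\end{equation}
compatible with the long exact sequences in $N$. For $N=\K$ both sides are $\Hom(E,H)$, the map is given by (\ref{Theta}), and $H(\tM)=E^*\otimes H$
is the subspace of finite elements. In general $\theta$ does not preserve this subspace.

Let $Z_i\subset E^*$ be the image of $H(U^*\tw{R/J_i})$. Thus $Z_1=E^*$ and $Z_\ell=\K$. By (\ref{Untwist})
\begin{equation}\label{Image}
\text{the image of }H(\hM\tw{R/J_i})\text{ in }\Hom(E,H)\text{ is }\theta(Z_i\hot H).
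\end{equation}

\subsection{Lifting of invariants}

\begin{definition}
A subspace $W\subset\fp$ is \textbf{null} if each $v\in H$ is annihilated by $W^n$ for all large $n$. A Lie subalgebra $\fb\subset\fp$
\textbf{acts locally finitely} if $U(\fb)v$ is finite dimensional for each $v\in H$; equivalently, $U(\fb)^nv=0$ for all large $n$. It is
\textbf{$i$-good} if it acts locally finitely and its invariants satisfy $(E^*)^\fb\subset Z_i$.
\end{definition}

Given $\fb$, choose an ordered basis $\{\xi_a\}$ of a complement to $\fb$ in $\fp$. The ordered monomials in the $\xi_a$ (with no odd factor
repeated) span a subcoalgebra $C\subset E$. By the Poincar\'e--Birkhoff--Witt theorem $E=U(\fb)\otimes C$ as a coalgebra and as a left
$U(\fb)$-module. So $Z:=(E^*)^\fb\cong C^*$ is a free graded commutative algebra on generators $z_a$ dual to the $\xi_a$, and
$E^*/Z^+E^*=U(\fb)^*$, where $Z^+$ is the augmentation ideal.

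Let $p=Id\otimes\epsilon:E\to U(\fb)$. For $v\in H$ define $\sigma_v\in\Hom(E,H)$ by $\sigma_v(u)=\pm p(u)v$. It is $\fb$-invariant and
$\sigma_v(1)=v$. It is finite if $\fb$ acts locally finitely.

\begin{lemma}\label{Lifting}
If $\fb$ is $i$-good, every $\sigma_v$ lifts to $H(\tM\tw{R/J_i})$. If $\fb$ is $\ell$-good, $M\tw R$ is admissible.
\end{lemma}
\textbf{Proof:}
Suppose that all $\sigma_v$ lift to $H(\tM\tw{R/J_j})$, which is trivial for $j=1$. Choose cocycles $t_v\in\tM\tw{R/J_j}$ representing the
liftings, linearly in $v$. For a finite dimensional dg $R/J_j$-module $N$, the formula $f\otimes v\mapsto f\cdot t_v$ defines chain maps
$$\psi_N:U^*\tw N\otimes H\to\tM\tw N,\qquad\widehat\psi_N:U^*\tw N\hot H\to\hM\tw N.$$
The second map is well defined because $U^*$ is non-positively graded: the degrees in $U^*$ occurring in $f\cdot t_v$ tend to $-\infty$ with the
degree of $f$, uniformly in $v$.

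For $N=\K$ both maps induce on cohomology the convolution $f\mapsto p*f$, where $(p*f)(u)=\sum\pm p(u')f(u'')$. Since $E$ is connected and
$p(1)=1$, the map $p$ has a convolution inverse $E\to U(\fb)$ of degree 0. Convolution with any degree 0 map $E\to U(\fb)$ preserves finite
elements, because $\fb$ acts locally finitely. So $\psi_\K$ and $\widehat\psi_\K$ are quasi-isomorphisms. By induction on $\dim N$ so are all
$\psi_N$ and $\widehat\psi_N$. Consequently the map
\begin{equation}\label{Injective}
H(\tM\tw N)\to H(\hM\tw N)
\end{equation}
is isomorphic to the inclusion $H(U^*\tw N)\otimes H\subset H(U^*\tw N)\hot H$, and is injective.

Let $j<i$, and take $N=\m/J_{j+1}$, which is annihilated by $J_j$. The obstruction to lifting $\sigma_v\in H(\tM)$ to $H(\tM\tw{R/J_{j+1}})$ lies
in $H(\tM\tw N)$. Since $\sigma_v$ is $\fb$-invariant,
$$\theta^{-1}\sigma_v\in Z\hot H\subset Z_i\hot H\subset Z_{j+1}\hot H.$$
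By (\ref{Image}) the obstruction is in the kernel of (\ref{Injective}), so it is zero. The first statement follows by induction.

For $j=i=\ell$ we get a quasi-isomorphism $\psi_R:F\otimes H\to\tM\tw R$. Its composition with $\tM\tw R\to M$ sends $1\otimes v$ to a cocycle
representing $v$, so it is a quasi-isomorphism too. This proves the second statement.
$\blacksquare$

The next lemma is the main step.

\begin{lemma}\label{Enlarging}
Let $\fb$ be $i$-good, $i<\ell$. There is a null subspace $W\subset\fp$ such that the Lie algebra $\fb'$ generated by $\fb$ and $W$ satisfies
$(E^*)^{\fb'}\subset Z_{i+1}$.
\end{lemma}
\textbf{Proof:}
1. \emph{Construction of $W$.} Let $Y=H(U^*\tw{R/J_i})$ and let $r:Y\to E^*$ be the reduction, a morphism of algebras with image $Z_i\supset Z$.
Identify $H(U^*\tw{J_i/J_{i+1}})$ with a shift of $E^*$. The connecting map $\partial:Y\to E^*$ is a derivation along $r$, and
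$r(\ker\partial)=Z_{i+1}$. Therefore $\partial(\ker r)$ is a $Z_i$-submodule of $E^*$, and $\partial$ induces a derivation
$$\bar\partial:Z\to\Theta:=E^*/\partial(\ker r),\qquad\ker\bar\partial=Z\cap Z_{i+1}.$$
The second action of $\fp$ preserves $Z$, descends to $\Theta$, and commutes with $\bar\partial$ up to sign.

Let $\lambda$ be a homogeneous functional on $\Theta/Z^+\Theta$. This space is a quotient of $E^*/Z^+E^*$, so $\lambda$ is the evaluation at an
element $b_\lambda\in U(\fb)$. The functional $\lambda\bar\partial$ on $Z$ vanishes on $\K+(Z^+)^2$, so it is the evaluation at a linear
combination $w_\lambda\in\fp$ of the $\xi_a$. Thus
\begin{equation}\label{Pairing}
r(y)(w_\lambda)=\pm(\partial y)(b_\lambda)\qquad\text{whenever }r(y)\in Z,
\end{equation}
and $\deg w_\lambda-\deg b_\lambda$ does not depend on $\lambda$. Let $W$ be the span of all $w_\lambda$.

2. \emph{$W$ is null.} Let $v\in H$. By lemma \ref{Lifting}, $\sigma_v$ lifts to some $t\in H(\tM\tw{R/J_i})$. The connecting map sends $t$ to a
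finite element $\omega\in E^*\otimes H$. By (\ref{Untwist}), the element $\theta^{-1}t\in Y\hot H$ is sent by $r$ to
$\theta^{-1}\sigma_v\in Z\hot H$, and by $\partial$ to $\theta^{-1}\omega$. We apply (\ref{Pairing}) to its coefficients. Since $w_\lambda$ is
primitive, (\ref{Theta}) gives
$$\sigma_v(w_\lambda)\pm w_\lambda v=\sum\pm S(b'_\lambda)\,\omega(b''_\lambda).$$
The first term vanishes if $\deg w_\lambda$ is large, because $\sigma_v$ is finite. On the right only $b''_\lambda$ of bounded degree contribute.
The image of $\omega$ is finite dimensional, so it is annihilated by $U(\fb)^n$ for large $n$, and $S(b'_\lambda)\in U(\fb)$. Hence the right hand
side vanishes in large degrees too. So $w_\lambda v=0$ as soon as $\deg w_\lambda$ exceeds a bound depending only on $v$.

3. \emph{The invariants of $\fb'$ lift.} We have to show that $X:=\bar\partial((E^*)^{\fb'})$ is zero. An invariant of $\fb'$ vanishes at every
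$w_\lambda$, so every $\lambda$ vanishes on $X$, i.e.\ $X\subset Z^+\Theta$. Moreover $X$ is stable under the second action.

Normalize the signs so that, for the second action, $\xi_az_b\equiv\delta_{ab}$ modulo $Z^+$. The Euler operator $\mathcal E=\sum_az_a\xi_a$ is
defined on $Z$ and on $\Theta$: these spaces are bounded above, so almost all $\xi_a$ annihilate a given element. By the Leibniz rule $\mathcal E$
acts on $(Z^+)^q\Theta/(Z^+)^{q+1}\Theta$ as multiplication by $q$. If $X\subset(Z^+)^q\Theta$ with $q\geq1$, then
$$\mathcal EX\subset Z^+X\subset(Z^+)^{q+1}\Theta,$$
and since $q\neq0$ in $\K$ we get $X\subset(Z^+)^{q+1}\Theta$. As $Z^+$ is negatively graded, the intersection of all $(Z^+)^q\Theta$ is zero.
Hence $X=0$.
$\blacksquare$

\begin{proposition}\label{Null}
If every Lie subalgebra of $\fp$ generated by a null subspace acts locally finitely, then $M\tw R$ is admissible. If $M\tw R$ is admissible, then
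$\fp$ acts locally finitely.
\end{proposition}
\textbf{Proof:}
The zero subalgebra is 1-good. If $\fb$ is $i$-good and $W$ is given by lemma \ref{Enlarging}, then $\fb+W$ is null. So $\fb'$ acts locally
finitely, and is $(i+1)$-good. We arrive at an $\ell$-good subalgebra, and lemma \ref{Lifting} applies.

Let $M\tw R$ be admissible. Each $v\in H$ equals $t(1)$ for a finite $t\in\Hom(E,H)$ coming from $H(\tM\tw R)$. By (\ref{Image}),
$t\in\theta(\K\otimes H)$, i.e.\ $t(u)=\pm uv$. Hence $Ev$ is finite dimensional.
$\blacksquare$

\subsection{Action by derivations}

\begin{definition}\label{Determined}
A graded algebra $H$ is \textbf{finitely determined} if there are a finite subset $V\subset H$ and an integer $n$ such that every derivation of $H$
of degree $>n$ that vanishes on $V$ vanishes on $H^{>n}$.
\end{definition}

Algebras that are bounded above are finitely determined, with $V$ empty. So are finitely generated algebras and their localizations.

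\begin{proposition}\label{Finite}
Suppose that $H=H(M)$ is a finitely determined algebra on which $\fp$ acts by derivations. If every finitely generated Lie subalgebra of $\fp$
acts locally finitely, then $M\tw R$ is admissible.
\end{proposition}
\textbf{Proof:}
Let $\fb$ be generated by a null subspace $W$. Choose $q\geq n$ such that $W^{>q}$ annihilates $V$. Then it annihilates the submodule $H^{>n}$. So
on $H^{>n}$ only the finite dimensional space of generators $W^{\leq q}$ acts non-trivially, and $U(\fb)v$ is finite dimensional for
$v\in H^{>n}$.

For any $v$ we have $U(\fb)v=\K v+U(\fb)Wv$, where $Wv$ is finite dimensional and lies in degrees greater than $\deg v$. By descending induction on
$\deg v$, all $U(\fb)v$ are finite dimensional. Now apply proposition \ref{Null}.
$\blacksquare$

\section{The deformation problem in case of finitely determined cohomology}\label{Solution}

\begin{theorem}\label{Main}
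Let $\gamma:A\to B$ be a morphism of $\mathbb Z$-graded dg associative algebras, such that $H(A)$ and $H(B)$ are finitely determined. The following
are equivalent:
\begin{itemize}
\item[1.] the deformation problem of $\gamma$ has a solution;
\item[2.] it has a solution on the subcategory of square zero algebras;
\item[3.] condition {\rm(N)} holds;
\item[4.] $\DEF^\gamma$ is weakly equivalent to $\DEL(\ft)$.
\end{itemize}
\end{theorem}
\textbf{Proof:}
The implications $4\Rightarrow1\Rightarrow2$ are clear. By proposition \ref{Tangent} we may read (N) as a condition on $H(\ft)$.

$2\Rightarrow3$. Let $x_1,\dots,x_r\in\ft$ be cocycles of positive degrees. Let $R$ be the square zero algebra with zero differential, whose
maximal ideal has a basis $e_j$ with $\deg e_j=1-\deg x_j$. Then $z=\sum x_j\otimes e_j$ solves MCE, and is admissible by proposition
\ref{Solvable}. Here $E$ is a free algebra, whose generators act as $\pm x_j$. By proposition \ref{Null}, applied to $P$ and to $Q$, each
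cohomology class is annihilated by all words in the $x_j$ of large degree. This is (N).

$3\Rightarrow4$. A solution $z$ over any $R$ is a morphism $L\to\ft$. So $\fp$ acts on $H(P)=H(A)$ and $H(Q)=H(B)$ by derivations, through
$H^{>0}(\ft)$. By (N) its finitely generated subalgebras act locally finitely. By proposition \ref{Finite}, $P_z$ and $Q_z$ are admissible, and we
conclude by proposition \ref{Components}.
$\blacksquare$

\begin{theorem}\label{Hochschild}
Let $\gamma:A\to B$ be any morphism of $\mathbb Z$-graded dg associative algebras.
\begin{itemize}
\item[1.] Let $\gamma$ be injective or surjective. Then $\DEL^\gamma\simeq\DEF^\gamma$ if and only if the deformation problem has a solution. For
finitely determined $H(A)$ and $H(B)$ this happens if and only if {\rm(N)} holds.
\item[2.] If $\gamma$ is neither injective nor surjective and $A^{\leq0}\neq0$, then $\DEL^\gamma$ is not weakly equivalent to $\DEF^\gamma$.
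\end{itemize}
In particular, for non-positively graded $A$ and $B$ we have $\DEL^\gamma\simeq\DEF^\gamma$ if and only if $\gamma$ is injective or surjective.
\end{theorem}
\textbf{Proof:}
In case 1 we have $\fq=0$ by (\ref{Cokernel}). Lemma \ref{Core}, proposition \ref{Tangent} and (D1) give
$\DEL^\gamma\simeq\DEL(\fk)\simeq\DEL(\ft)$. Now use proposition \ref{Solvable} and theorem \ref{Main}.

In case 2 take non-zero $c\in\ker\gamma$ and $a\in A^{\leq0}$. The elements $sc\otimes(sa)^{\otimes j}$ of $\ker\B\gamma$ have degrees tending to
$-\infty$. As $\coker\gamma\neq0$, we get $\fq^n\neq0$ for some $n\geq0$. By lemma \ref{Core} and proposition \ref{Components},
$\DEL^\gamma(R_n)$ is disconnected, while $\DEF^\gamma(R_n)$ is connected.

Finally, cohomology that is bounded above is finitely determined, and (N) holds for it by degree reasons.
$\blacksquare$

Since $\Gamma$ is injective, the pair attached to $\Gamma$ solves the deformation problem of $\gamma$ whenever any pair does. The simplest instance
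of case 2 is the zero map $\K\to\K$ between algebras with zero multiplication. Over $R_0$, which is quasi-isomorphic to $\K$, it deforms to the
multiplication by $da$. This map is homotopic to zero, but no automorphisms of the domain and the codomain make it zero.

\subsection{Examples}

The algebras in this subsection have zero differential.

1. Let $A=t\K[t]$, $\deg t=2$. The derivation $t^2\partial_t$ is not locally nilpotent, so no pair of $\li$-algebras controls the deformations of
$Id_A$.

2. Let $\gamma$ be the inclusion $t\K[t]\subset\K[t,t^{-1}]$, $\deg t=-2$. A class in $H^{>0}(\g)$ annihilates $t\in A$ by degree reasons, hence it
acts by zero on both algebras. So $\DEL^\gamma\simeq\DEF^\gamma$. The deformation problem of the identity of the codomain has no solution, because
of the derivation $\partial_t$.

3. Let $T$ be the free algebra on $x,y$ of degree 2, and let $I$ be its commutator ideal. The bimodule $I/I^2$ is a free module on $[x,y]$ over
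$\K[x,y,u,v]$, where $x,y$ act on the left, $u=ad_x$ and $v=ad_y$. Put
$$\fa=(uv(u+v))+(u,v)^4,\qquad A=T/(I^2+\fa[x,y]),$$
and let $N$ be the image of $I$ in $A$. The algebra $A$ is non-zero in every positive even degree.

A derivation $D$ of $A$ of positive degree preserves $N$ and induces a vector field $f\partial_x+g\partial_y$ on $\K[x,y]$. The corresponding
derivation of $\K[x,y,u,v]$ preserves the annihilator $\fa$ of $N$. Modulo $(u,v)^2$ it sends $u$ to $f_xu+f_yv$ and $v$ to $g_xu+g_yv$. This
linear map has to send each of $u$, $v$, $u+v$ to a multiple of itself. So $f_y=g_x=0$ and $f_x=g_y$, and in positive degree this forces $f=g=0$.

Thus $D(A)\subset N$, the restriction of $D$ to $N$ is a bimodule map, and $D[x,y]\in(u,v)N$. Any composition of five such derivations is zero.
Hence (N) holds, and $\DEL^\gamma\simeq\DEF^\gamma$ for $\gamma=Id_A$.

\subsection{Sharpness}

The first construction adapts Golod's construction of nil algebras (\cite{Gol}).

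\begin{proposition}
There is a graded algebra $A$ with two generators such that, for $\gamma=Id_A$, each homogeneous class in $H^{>0}(\g)$ acts locally nilpotently,
but the deformation problem has no solution.
\end{proposition}
\textbf{Proof:}
Let $T$ be free on $x,y$ of degree 2. Its derivations $D$ that raise the length of words by $n$ form a space of dimension $r_n=2^{n+2}$. For fixed
$q$ the elements $D^qx$ and $D^qy$ are polynomial of degree $q$ in $D$, so they span a space of dimension at most $2(q+1)^{r_n}$. Choose $q_n$ so
large that
$$\sum_{n\geq1}2(q_n+1)^{r_n}(3/4)^{1+nq_n}<1/2,$$
and let $A$ be the quotient of $T$ by the ideal generated by all $D^{q_n}x$, $D^{q_n}y$, $n\geq1$. Every homogeneous derivation of $A$ of positive
degree lifts to $T$, and is therefore locally nilpotent.

By the Golod--Shafarevich theorem (\cite{GoS}), if an algebra with two generators has $\rho_j$ defining relations of length $j$, and
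$1-2t+\sum\rho_jt^j<0$ for some $0<t<1$, then its Hilbert series diverges at $t$. This applies with $t=3/4$, so $A$ does not have polynomial growth.
If (N) held for $\{ad_x,ad_y\}$, then $x,y$ would generate a finite dimensional Lie algebra. As a quotient of its enveloping algebra, $A$ would have
polynomial growth. So (N) fails, and theorem \ref{Main} applies.
$\blacksquare$

The second construction starts with an Artin algebra of the kind found by J.-M.~Lemaire and J.-E.~Roos (\cite{Lem}, \cite{Roos}).

\begin{proposition}
There is a dg algebra $A$ such that $\gamma=Id_A$ satisfies {\rm(N)}, but its deformation problem has no solution. A non-admissible solution of MCE
exists over an ordinary Artin algebra with $\m^3=0$.
\end{proposition}
\textbf{Proof:}
1. \emph{The base.} Let $L$ be freely generated in degree 1 by cycles $x_1,x_2,y_1,y_2,e$ and by elements $u_{ij}$ ($i,j=1,2$), $e_1,e_2,e_3$, with
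$$du_{ij}=[x_i,y_j],\qquad de_1=[x_1,e],\qquad de_2=[y_1,e],\qquad de_3=[x_2-y_2,e].$$
This is the Lie algebra of a 13-dimensional algebra $R$, concentrated in degree 0, with $\m^3=0$. The subalgebra $L_0$ generated by
$x_i,y_j,u_{ij}$ corresponds to the tensor square of $\K[a,b]/(a,b)^2$. By the K\"unneth formula
$$E_0:=H(U(L_0))=\K\langle x_1,x_2\rangle\otimes\K\langle y_1,y_2\rangle.$$
By the elimination theorem for free Lie algebras, $L$ is the semi-direct product of $L_0$ and the free Lie algebra on a dg $L_0$-module $V$, which
is free over $U(L_0)$ on $e,e_1,e_2,e_3$ as a graded module. Hence $E$ is generated by $E_0$ and $W:=H(V)$.

The $E_0$-module $W$ is not finitely generated. Indeed, it surjects onto the kernel of the map $E_0^3\to E_0$ given by $x_1,y_1,x_2-y_2$. The
cokernel of this map is $G=\K[t]$, where $x_1,y_1$ act by zero, $x_2t^n=t^{n+1}$ and $y_2t^n=(-1)^nt^{n+1}$. We compute $\Tor_2^{E_0}(\K,G)$ with
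the tensor product of the length one resolutions of $\K$ over the two free algebras. It contains $x_1\otimes y_1\otimes G$, so it is infinite
dimensional, and the kernel is not finitely generated.

2. \emph{The module.} For $j\geq1$ choose cocycles representing $W^{\leq j}$ and form the cone of $U(L_0)\otimes W^{\leq j}\to V$. Dividing it by
all elements of sufficiently high degree, we get a finite dimensional dg $L_0$-module $V_j$ and a map $c_j:V\to V_j$ such that $H(c_j)$ is
non-zero and vanishes on $W^{\leq j}$. Put
$$M'=\bigoplus_{j\geq0}M_j,\qquad M_0=\K,\qquad M_j=V_j\otimes M_{j-1}.$$
Let $L_0$ act diagonally, and let $v\in V$ act by $c_j(v)\otimes-:M_{j-1}\to M_j$. This makes $M'$ a dg $L$-module.

The space $E\cdot H(M_0)$ meets every $H(M_j)$ non-trivially, so $\fp$ does not act locally finitely. On the other hand, any finite subset of $E$
lies in the subalgebra generated by $E_0$ and some $W^{\leq j}$. This subalgebra preserves the finite dimensional spaces
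$H(M_0\oplus\dots\oplus M_q)$, $q\geq j$. So finitely generated subalgebras of $E$ act locally finitely on $H(M')$. Since $U^*$ is bounded above,
the same holds for
$$M=M'\oplus\bigoplus_{n\in\mathbb Z}s^nU^*.$$

3. \emph{The algebra.} Let $\Lambda$ be the algebra of endomorphisms of the dg $L$-module $M$, placed in degree 0. Let $A=\Lambda\oplus M$, where
$\Lambda$ acts on $M$ from the left and $M\cdot A=0$. Then $L$ acts on $A$ by derivations, trivially on $\Lambda$. The induced action on
$\Omega\B A$ is a solution of MCE in $\ft\otimes\m$, which is not admissible by proposition \ref{Null}. By proposition \ref{Solvable} the
deformation problem has no solution.

It remains to check (N). Let $D$ be a derivation of $H(A)=\Lambda\oplus H(M)$ of degree $n>0$. Then $D(\Lambda)\subset H(M)$. For $v\in H(M)$ we
have $0=D(v\cdot1)=D(v)\cdot1$, so $Dv\in H(M)$ as well. It follows that $D$ is $\Lambda$-linear on $H(M)$.

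Let $v\in H^a(M)$, and let $\mu:M\to s^{-a-n}\K$ be a chain map. The formula $f_\mu(t)(u)=\pm\mu(S(u)t)$ defines a map of dg $L$-modules
$f_\mu:M\to s^{-a-n}U^*$, and so an element of $\Lambda$. We have $\eta f_\mu=\mu$, where $\eta$ is the projection to this summand followed by
evaluation at $1$. The restriction of $\eta D$ to $H^a(s^{-a-n}U^*)=(E^n)^*$ is the evaluation at some $u\in E^n$, independent of $\mu$. Therefore
$$\mu(Dv)=\eta f_\mu Dv=\eta Df_\mu v=\pm\mu(S(u)v).$$
As $\mu$ is arbitrary, $Dv\in E^nv$. So all compositions of derivations of degrees between 1 and $n$ map $v$ into its orbit under the subalgebra
generated by $E^{\leq n}$. This orbit is finite dimensional by step 2, so long compositions annihilate $v$ by degree reasons. Since $\Lambda$ is
mapped into $H(M)$, condition (N) holds.
$\blacksquare$

\end{document}
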